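\documentclass[11pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Critical Length and Exceptional Orders in the Identification of a Subdiffusion Equation from One Passive Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

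\begin{abstract}
We study the recovery of the order, the coefficients and a separated source in a one-dimensional time-fractional diffusion equation from the flux at one end point, sampled after the source has stopped. Earlier results with an unknown temporal factor assume that the order is known and irrational. For every order $\alpha\in(0,1)$, we find the critical length of the part of the medium that may be unknown. On an interval of length $\ell$, with a source supported in $[0,r]$, this length is $(\ell-r)/2$, except at three orders. For $\alpha=1/3$ and $2/3$ it is a smaller, explicit step function of $r$, and for $\alpha=1/2$ it is zero. The data determine every order other than $1/2$, and the source is identifiable only for irrational orders. The proofs combine scaling limits of meromorphic functions with inverse Sturm--Liouville theory.
\end{abstract}

\section{Introduction}

Subdiffusion equations describe transport that is slowed by trapping, for instance in aquifers and cell membranes \cite{MJCB}. They have a Caputo derivative of order $\alpha\in(0,1)$ in place of the time derivative, and so their solutions retain a memory of past sources. This is useful when a release, such as a spill of pollutant, can only be observed once it has ended.

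For a known medium, Yamamoto \cite{Y} and Janno and Kian \cite{JaK} recovered the spatial factor of a source $\sigma(t)f(x)$ from such late data. The latter work also recovers both factors when $\alpha$ is irrational. The recent extensions to general sources \cite{Ja} and to sparse data \cite{CJKL} keep this assumption. Ashurov and Yamamoto \cite{AY} determine an irrational order and a temporal factor from an observation at all positive times, and leave rational orders open. For the recovery of the order in an unknown medium, see also \cite{JiK}.

Feizmohammadi \cite{F} showed that one passive measurement can determine both the medium and the initial state of a one-dimensional heat or wave equation, under support conditions. Feizmohammadi and Kian \cite{FK} relaxed these conditions for waves by measuring at both end points. The closest work to ours is that of Deng, Feizmohammadi, Jin and Kian \cite{DFJK}, who recover the medium and the source in subdiffusion. They assume that $\alpha$ is known, and that $\sigma$ is known or $\alpha$ is irrational.

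In this work we drop these assumptions and find how much of the medium can be recovered at each order. The answer depends on the denominator of $\alpha$.

\subsection{Problem formulation and main results}

Fix $\ell>0$ and $0<\delta<T$. We call a tuple $(\alpha,b,q,f,\sigma)$ \emph{admissible} if $\alpha\in(0,1)$, the functions $b\in C^1([0,\ell])$, $q\in C([0,\ell])$, $f\in L^2(0,\ell)\setminus\{0\}$ and $\sigma\in L^2(0,T)\setminus\{0\}$ are real valued, and $\sigma=0$ on $(T-\delta,T)$. Let $u$ be the solution (see \cite{KRY}) of
\begin{equation}\label{eq1}
\left\{\begin{aligned}
\partial_t^\alpha u-\partial_x^2u+b(x)\partial_xu+q(x)u&=\sigma(t)f(x)&&\text{in }(0,\ell)\times(0,T),\\
u(0,t)=u(\ell,t)&=0,&&t\in(0,T),\\
u(x,0)&=0,&&x\in(0,\ell).
\end{aligned}\right.
\end{equation}
Let $(t_\nu)_{\nu\in\N}$ be a strictly increasing sequence in $(T-\delta,T)$ with limit $T$.
\begin{itemize}
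\item[({\bf IP})] \emph{Which of $\alpha$, the coefficients and the source are determined by $\partial_xu(\ell,t_\nu)$, $\nu\in\N$?}
\end{itemize}
As in \cite{DFJK}, the flux depends on $(b,q,f)$ only through
$$V=-\tfrac12b'+\tfrac14b^2+q,\qquad \tilde f(x)=e^{-\frac12\int_\ell^xb}f(x).$$
These two functions determine $(b,q,f)$ if $b$ is known, or if $q$ and $b(\ell)$ are known. We therefore state the results for $V$ and $\tilde f$. Given $a,r\in(0,\ell)$, we compare two admissible tuples, indexed by $j=1,2$, that satisfy
\begin{gather}
\supp f_1\subset[0,r],\qquad V_1=V_2\ \text{ on }[a,\ell],\label{H}\\
\partial_xu_1(\ell,t_\nu)=\partial_xu_2(\ell,t_\nu),\qquad\nu\in\N.\label{data}
\end{gather}
Theorems A and B of \cite{DFJK} concern the case where $2a+r<\ell$, $\alpha_1=\alpha_2$, and either $\sigma_1=\sigma_2$ or the order is irrational.

Define the \emph{critical length}
\begin{equation}\label{astar}
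a_*(\alpha,r)=\begin{cases}
\dfrac{\ell-r}{2},&\alpha\notin\{\frac13,\frac12,\frac23\},\\[2mm]
\dfrac\ell2\min\Big\{\dfrac{2Q-1}{P}:\ P,Q\in\N,\ 1-\dfrac r\ell\le\dfrac{2Q}{P}<1\Big\},&\alpha\in\{\frac13,\frac23\},\\[2mm]
0,&\alpha=\frac12.
\end{cases}
\end{equation}
The minimum is computed in Lemma \ref{l-min}. If $P_1$ is the least odd integer $\ge\ell/r$, then
\begin{equation}\label{closed}
a_*(\tfrac13,r)=\frac{\ell}{2\lfloor2\ell/(\ell-r)\rfloor}\quad\text{for }r\ge\frac\ell3,\qquad
a_*(\tfrac13,r)=\frac\ell2-\frac\ell{P_1}\quad\text{for }r<\frac\ell3.
\end{equation}
This is always less than $(\ell-r)/2$. For $r=\ell/2$ it equals $\ell/8$ instead of $\ell/4$.

\begin{thmx}\label{tA}
Let two admissible tuples satisfy \eqref{H} and \eqref{data}, and let $\alpha_1\ne\frac12$. Then $\alpha_1=\alpha_2=:\alpha$. Moreover, $V_1=V_2$ in each of the following cases:
\begin{enumerate}
\item[(i)] $a<a_*(\alpha,r)$;
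\item[(ii)] $2a+r\le\ell$, $\alpha\notin\{\frac13,\frac23\}$ and $\supp f_2\subset[0,r]$;
\item[(iii)] $2a+r\le\ell$, and either $\alpha$ is irrational or $\sigma_1=\sigma_2$.
\end{enumerate}
In case (iii), we also have $\sigma_1(t)\tilde f_1(x)=\sigma_2(t)\tilde f_2(x)$ a.e.
\end{thmx}

The next result shows that neither the exclusion of $\frac12$ nor the restriction on the recovery of the source can be removed.

\begin{thmx}\label{tB}
(i) Let $\alpha_1=\alpha_2=\frac12$. For $j=1,2$, take any $b_j\in C^1([0,\ell])$, $q_j\in C([0,\ell])$ and nonzero $f_j\in L^2(0,\ell)$ vanishing near $\ell$. Then there are nonzero $\sigma_1,\sigma_2\in C_c^\infty(0,T-\delta)$ for which \eqref{data} holds.

(ii) Let $\alpha\in(0,1)$ be rational and $b=q=0$. There are two distinct sources $\sigma_jf_j$, with $\sigma_j\in C_c^\infty(0,T-\delta)$ and $f_j\in C_c^\infty(0,r)$, that produce the same flux on $(0,T)$.
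\end{thmx}

Finally, the critical length is sharp at every order.

\begin{thmx}\label{tC}
Let $\alpha\in(0,1)$ and $a>a_*(\alpha,r)$. There are two admissible tuples with $\alpha_1=\alpha_2=\alpha$ and $b_1=b_2=0$ that satisfy \eqref{H} and \eqref{data}, and for which $V_1\ne V_2$. If $2a+r>\ell$, one can also arrange that $\supp f_2\subset[0,r]$ and that the fluxes agree on $(0,T)$ for every common order and every common $\sigma$.
\end{thmx}

These results go beyond \cite[Theorems A and B]{DFJK} in three ways.
\begin{enumerate}
\item[(i)] The order is determined by the data, with no condition on $a$.
\item[(ii)] The medium is recovered with unknown $\sigma$ at rational orders. If $\alpha\notin\{\frac13,\frac12,\frac23\}$, then among sources supported in $[0,r]$ the medium is identifiable \emph{if and only if} $2a+r\le\ell$.
\item[(iii)] At each of the orders $\frac13,\frac12,\frac23$, uniqueness fails strictly inside the range $2a+r<\ell$, and we find the exact threshold.
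\end{enumerate}

Several ingredients come from earlier work. Comparing two branches of the Laplace transform, and the argument for irrational orders, are due to \cite{JaK} and are used in \cite{DFJK}. The link between the support of $f$ and the number of visible eigenvalues is from \cite{F}. The Wronskian argument goes back to \cite{HL,GS}. Scaling limits of subharmonic functions are the method of Azarin \cite{Az}. Our construction of pairs of potentials is guided by Horv\'ath's link between nonuniqueness and incomplete exponential systems \cite{Hor}; Kahane's theorem was used in a related setting in \cite{FK}. Theorem \ref{tB}(ii) is the analogue of a known obstruction for $\alpha=1$, see \cite{KSXY}.

\subsection{Organization}
Section \ref{s2} represents the flux by a meromorphic function and describes its growth. Section \ref{s3} contains the proofs of Theorems \ref{tA}, \ref{tB} and \ref{tC}. Section \ref{s4} discusses the exceptional orders and the borderline cases that we leave open. The appendix states the classical results we use, constructs pairs of potentials with prescribed eigenvalues, and proves \eqref{closed}.

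\section{Preliminaries}\label{s2}

Let $A=-\partial_x^2+V$ on $(0,\ell)$ with Dirichlet conditions, with eigenvalues $\lambda_\nu$ and normalized real eigenfunctions $\varphi_\nu$. Recall that $\lambda_\nu=(\nu\pi/\ell)^2+O(1)$ and $|\varphi_\nu'(\ell)|\asymp\nu$, see \cite{PT}. For $f\in L^2(0,\ell)$, set
\begin{equation}\label{M}
M[V,f](z)=\partial_x\big((A+z)^{-1}f\big)(\ell)=\sum_{\nu\ge1}\frac{c_\nu}{z+\lambda_\nu},\qquad c_\nu=\langle f,\varphi_\nu\rangle\varphi_\nu'(\ell).
\end{equation}
The map $f\mapsto(c_\nu)$ is a bijection onto the real sequences with $\sum c_\nu^2/\nu^2<\infty$. The poles of $M[V,f]$ are simple and real, and all but finitely many lie in $\R_-=(-\infty,0]$. For the $j$th tuple we write $M_j=M[V_j,\tilde f_j]$. We extend $\sigma$ by zero, and a hat denotes the Laplace transform.

\begin{proposition}\label{p-flux}
The flux $\partial_xu(\ell,\cdot)$ extends to a function $h$ on $(0,\infty)$ that is analytic on $(T-\delta,\infty)$ and satisfies $\hat h(p)=\hat\sigma(p)M[V,\tilde f](p^\alpha)$ for large $p>0$.
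\end{proposition}

\begin{proof}
This is contained in \cite[Propositions 2.1 and 2.2]{DFJK}. One has $h=\sigma*\sum c_\nu e_\nu$, where $e_\nu(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda_\nu t^\alpha)$ and $\sum|c_\nu|/(1+|\lambda_\nu|)<\infty$. The bound $|E_{\alpha,\alpha}(-z)|\le C/(1+|z|)$ in a sector around $(0,\infty)$ gives analyticity. Since $\|e_\nu\|_{L^1(0,\infty)}=1/\lambda_\nu$ for $\lambda_\nu>0$, the Laplace transform may be taken term by term.
\end{proof}

Let $s(x,z)$ solve $-s''+(V+z)s=0$ with $s(0)=0$ and $s'(0)=1$. Green's formula gives
$$M[V,f]=-\frac FD,\qquad F(z)=\int_0^\ell f(x)s(x,z)\d x,\qquad D(z)=s(\ell,z).$$
Put $\psi(z)=\Re\sqrt z=\sqrt{(|z|+\Re z)/2}$. We use two standard estimates \cite{PT}. First, $|s(x,z)|\le C(1+|z|)^{-1/2}e^{x\psi(z)}$. Second, $|D(z)|\ge c|z|^{-1/2}e^{\ell\psi(z)}$ for large $z$ on the circles $|z|=((N+\frac12)\pi/\ell)^2$, $N\in\N$, and on any fixed non-real line through $0$. On these sets, therefore,
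\begin{equation}\label{Mbound}
|M[V,f](z)|\le Ce^{-(\ell-r)\psi(z)}\qquad\text{if }\supp f\subset[0,r].
\end{equation}

\begin{lem}\label{l-W}
Assume \eqref{H}, and let $W(z)=(s_1s_2'-s_1's_2)(\ell,z)$. Then
\begin{equation}\label{Wbound}
|W(z)|\le C(1+|z|)^{-1}e^{2a\psi(z)},
\end{equation}
and $W(-\lambda)=0$ for each common eigenvalue $\lambda$ of $A_1$ and $A_2$. If $W\equiv0$, then $V_1=V_2$. In particular, $V_1=V_2$ if $2a+r\le\ell$ and every pole of $M_1$ is a pole of $M_2$.
\end{lem}

\begin{proof}
The identity $W=\int_0^a(V_2-V_1)s_1s_2\d x$ gives \eqref{Wbound}. At a common eigenvalue, $s_1(\ell)=s_2(\ell)=0$. If $W\equiv0$, the Borg--Marchenko theorem (A2) of the appendix applies. Under the last hypothesis, $WM_1$ is entire and is $O(|z|^{-1})$ on the circles above. Hence it vanishes, and $W\equiv0$.
\end{proof}

Next we introduce scaling limits. Let $\mathcal M$ be the set of quotients of nonzero entire functions that are $O(e^{C|z|^{1/2}})$. For a measure $\mu$ on $\C$, put
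$$\J(\mu)=\int_0^12t\int_\C\log^+\frac t{|z|}\d\mu(z)\d t.$$

\begin{lem}\label{l-scale}
Given finitely many $g\in\mathcal M$, every sequence $\rho\to\infty$ has a subsequence along which the following hold for each $g$.
\begin{enumerate}
\item[(i)] The functions $\rho^{-1/2}\log|g(\rho z)|$ converge in $L^1_{\rm loc}(\C)$ and a.e.\ to a function $[g]$.
\item[(ii)] The measures $\rho^{-1/2}\sum\delta_{z/\rho}$, summed with multiplicity over the zeros, respectively the poles, of $g$, converge weakly to measures $\mu_g^0$ and $\mu_g^\infty$ with no mass at $0$. Moreover,
\begin{equation}\label{jensen}
\Delta[g]=2\pi(\mu_g^0-\mu_g^\infty),\qquad\frac1\pi\int_{|z|<1}[g]=\J(\mu_g^0)-\J(\mu_g^\infty).
\end{equation}
\end{enumerate}
We have $[g_1g_2]=[g_1]+[g_2]$. If $g_1\not\equiv g_2$, then $[g_1-g_2]\le\max([g_1],[g_2])$, with equality a.e.\ where $[g_1]\ne[g_2]$.
\end{lem}

\begin{proof}
Constants and powers of $z$ do not affect the limits. Consider first an entire $g$ with $g(0)=1$. The functions in (i) are subharmonic, are locally uniformly bounded above, and vanish at $0$. Thus they are precompact in $L^1_{\rm loc}$ by \cite[Theorem 4.1.9]{H}. By Jensen's formula, $g$ has at most $Ct^{1/2}$ zeros in $|z|\le t$, for all $t>0$. A quotient of two such functions inherits the compactness, and the bound for both zeros and poles. This bound gives (ii), since it allows us to pass to the limit in Jensen's formula. The last assertions follow from convergence a.e.
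\end{proof}

The measure $\m=\Delta\psi/2\pi$ is carried by $\R_-$. It satisfies $\m([-t,0])=\sqrt t/\pi$ and $\J(\m)=\frac1\pi\int_{|z|<1}\psi>0$.

\begin{lem}\label{l-M}
Let $f\ne0$ and $d=\ell-\max\supp f$. Then $[M[V,f]]=-d\psi$, and the convergence in $L^1_{\rm loc}$ holds as $\rho\to\infty$ without passing to a subsequence.
\end{lem}

\begin{proof}
By (A1), $kD(-k^2)$ is the sine transform of $\delta_\ell+K(\ell,t)\d t$, and $kF(-k^2)$ is the sine transform of
$$g(t)=f(t)+\int_t^\ell K(x,t)f(x)\d x.$$
This is a Volterra equation, so $\max\supp g=\ell-d$. Apply (A3) to the odd extensions. Since $\psi(-k^2)=|\Im k|$, we obtain $[D]=\ell\psi$ and $[F]=(\ell-d)\psi$.
\end{proof}

\section{Proofs of the main results}\label{s3}

\subsection{Proof of Theorem \ref{tA}}

Throughout this subsection, the hypotheses of Theorem \ref{tA} hold and $d=\ell-\max\supp f_1$. Thus
\begin{equation}\label{limits}
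\ell-r\le d<\ell,\qquad[M_1]=-d\psi,\qquad[M_2]\le0.
\end{equation}
We first recover the order and reduce the data to a functional equation.

\begin{proposition}\label{p-order}
We have $\alpha_1=\alpha_2=\alpha$. There are $R\in\mathcal M$ and $G\in\mathcal M\cup\{0\}$, both invariant under the rotation $z\mapsto e^{2\pi i\alpha}z$, such that
\begin{equation}\label{RG}
M_2=RM_1+G,\qquad R(p^\alpha)=\hat\sigma_1(p)/\hat\sigma_2(p)\quad(p>0).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{data} and Proposition \ref{p-flux}, $h_1-h_2$ vanishes on $(T-\delta,\infty)$. Its Laplace transform $H$ is therefore entire, and by analytic continuation
\begin{equation}\label{main}
\hat\sigma_1(e^w)M_1(e^{\alpha_1w})-\hat\sigma_2(e^w)M_2(e^{\alpha_2w})=H(e^w),\qquad w\in\C.
\end{equation}
Let $\eta_j=e^{2\pi i\alpha_j}$ and $X_j(z)=M_j(z)-M_j(\eta_jz)$. Subtracting from \eqref{main} the same identity at $w+2\pi i$ gives
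\begin{equation}\label{jump}
\hat\sigma_1(e^w)X_1(e^{\alpha_1w})=\hat\sigma_2(e^w)X_2(e^{\alpha_2w}).
\end{equation}
Since $\psi$ is invariant under no nontrivial rotation, \eqref{limits} gives $X_1\not\equiv0$. Hence $X_2\not\equiv0$. Put $\Phi_j(z)=X_j(z)/X_j(\eta_jz)\in\mathcal M$. Dividing \eqref{jump} by its translate by $2\pi i$, we get
\begin{equation}\label{Phi}
\Phi_1(e^{\alpha_1w})=\Phi_2(e^{\alpha_2w}).
\end{equation}

As $\alpha_1\ne\frac12$, the numbers $1,\eta_1,\eta_1^2$ are distinct. With $\psi_l(z)=\psi(\eta_1^lz)$, Lemma \ref{l-scale} gives, along every sequence,
$$[\Phi_1]=d\big(\min(\psi_1,\psi_2)-\min(\psi_0,\psi_1)\big).$$
This function is positive exactly where $\psi_0<\psi_1$ and $\psi_0<\psi_2$, that is, where $\Re z<\Re(\eta_1z)$ and $\Re z<\Re(\eta_1^2z)$. This set is an intersection of two open half-planes and contains $-1$. No nontrivial rotation preserves it.

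On the other hand, replacing $w$ by $w+2\pi i/\alpha_2$ in \eqref{Phi} shows that $\Phi_1$ is invariant under rotation by $2\pi\alpha_1/\alpha_2$. Hence $N=\alpha_1/\alpha_2$ is an integer, and $\Phi_2(z)=\Phi_1(z^N)$. Along a subsequence,
$$\rho^{-N/2}\log|\Phi_2(\rho z)|\to[\Phi_1](z^N)\quad\text{a.e.}$$
If $N\ge2$, the left side tends to $0$ a.e.\ along a further subsequence, because $\Phi_2\in\mathcal M$. This is impossible, so $N=1$.

Finally, put $R=X_2/X_1$ and $G=M_2-RM_1$. By \eqref{jump}, $R(e^{\alpha w})=\hat\sigma_1(e^w)/\hat\sigma_2(e^w)$, so $R(\eta_1z)=R(z)$. Then $G(z)-G(\eta_1z)=X_2-RX_1=0$.
\end{proof}

\begin{proof}[Proof of case (iii)]
If $\alpha$ is irrational, the invariance of $R$ forces it to be a nonzero constant $\beta$. If $\sigma_1=\sigma_2$, then $R=\beta=1$. In both cases $\sigma_1=\beta\sigma_2$.

The function $G=M_2-\beta M_1$ has only simple real poles and is invariant under multiplication of $z$ by the non-real number $e^{2\pi i\alpha}$. So it has no pole, not even at $0$, and $G=0$ by \eqref{M}. Lemma \ref{l-W} now gives $V_1=V_2$, and \eqref{M} gives $\tilde f_2=\beta\tilde f_1$.
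\end{proof}

For irrational $\alpha$, case (iii) contains cases (i) and (ii). From now on, let $\alpha=m/n$ in lowest terms, with $n\ge3$. Let $\omega=e^{2\pi i/n}$, and let $\mathbb U$ be the group of $n$th roots of unity. Both $R$ and $G$ are invariant under $\mathbb U$, so
\begin{equation}\label{ratio}
R(z)=\frac{M_2(\zeta z)-M_2(\zeta'z)}{M_1(\zeta z)-M_1(\zeta'z)}\qquad\text{for all distinct }\zeta,\zeta'\in\mathbb U.
\end{equation}
We fix one sequence $\rho\to\infty$ along which all the scaling limits below exist.

The difficulty is that zeros of $R$ can cancel poles of $M_1$, so the visible eigenvalues of $A_1$ need not be eigenvalues of $A_2$. The next lemma shows that $M_2$ must still have many poles.

\begin{lem}\label{l-poles}
We have $[R]\le0$ and $\J(\mu^\infty_{M_2})\ge d\,\J(\m)$. If $n\ge4$, then $\mu_R^\infty=0$.
\end{lem}

\begin{proof}
Let $\Gamma=\bigcup_{\zeta\in\mathbb U}\zeta\R_-$. Take $z_0\ne0$, with $z_0\notin\Gamma$ if $n=3$. At least three of the points $\zeta z_0$ lie outside $\R_-$, and $\psi$ takes each value at most twice on a circle centred at $0$. So we can choose $\zeta,\zeta'$ with $0<\psi(\zeta z_0)<\psi(\zeta'z_0)$.

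For $z$ near $z_0$ and large $\rho$, the numerator and the denominator of \eqref{ratio} are holomorphic at $\rho z$. There the scaling limit of the denominator is the harmonic function $-d\psi(\zeta z)$. By \eqref{jensen}, its zeros leave no mass near $z_0$, and so neither do the poles of $R$. Thus $\mu_R^\infty$ is carried by $\Gamma$, and it vanishes if $n\ge4$. In particular, $[R]$ is subharmonic in $\C\setminus\Gamma$.

Now write $R=Y_2/Y_1$ with $Y_j(z)=M_j(z)-M_j(\omega z)$. In the sector $S=\{|\arg(-z)|<\pi/n\}$ we have $\psi(z)<\psi(\omega z)$. Hence $[Y_1]=-d\psi$ in $S$, while $[Y_2]\le0$. So $[R]\le d\psi$ in $S$, and by invariance
$$[R](z)\le d\min_{\zeta\in\mathbb U}\psi(\zeta z).$$
The right side is continuous, vanishes on $\Gamma$ and is $O(|z|^{1/2})$. The Phragm\'en--Lindel\"of principle in each component of $\C\setminus\Gamma$ yields $[R]\le0$.

All but finitely many poles of $Y_2$ in $S$ are poles of $M_2$. Therefore, in $S$,
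$$\mu_R^0-\mu_R^\infty=\frac1{2\pi}\big(\Delta[Y_2]-\Delta[Y_1]\big)\ge d\,\m-\mu_{M_2}^\infty.$$
The measure on the left is invariant under $\mathbb U$ and is nonnegative off $\Gamma$. By \eqref{jensen},
$$0\ge\frac1\pi\int_{|z|<1}[R]\ge n\big(d\,\J(\m)-\J(\mu_{M_2}^\infty)\big).\qedhere$$
\end{proof}

Let $E$ be the set of indices $\nu$ such that $-\lambda_{2,\nu}$ is a pole of $M_2$ and $\lambda_{2,\nu}>0$ is not an eigenvalue of $A_1$. Let $\theta$ be the upper density of $E$ in $\N$.

\begin{lem}\label{l-E}
If $n\ge4$, or if $n=3$ and $d/\ell$ is irrational, then $\theta=0$. If $n=3$ and $d/(2\ell)=Q/P$ in lowest terms, then $\theta\le1/P$.
\end{lem}

\begin{proof}
For $\nu\in E$, the point $-\lambda_{2,\nu}$ is a pole of $Y_2$ and not of $Y_1$, so it is a pole of $R$. If $n\ge4$, Lemma \ref{l-poles} gives $\mu_R^\infty=0$ along a subsequence of any given sequence $\rho\to\infty$. Hence $\theta=0$.

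Let $n=3$ and $k_\nu=\sqrt{\lambda_{2,\nu}}=\pi\nu/\ell+O(1/\nu)$. Take $(\zeta,\zeta')=(\omega,\omega^2)$ in \eqref{ratio}. The numerator is regular at $-k_\nu^2$, so the denominator vanishes there. Since $M_1(\bar z)=\overline{M_1(z)}$, this means that
\begin{equation}\label{real}
M_1(k_\nu^2e^{i\pi/3})\in\R,\qquad\nu\in E.
\end{equation}

We next control the phase of $M_1$ on this ray. Let $U$ be a convex neighbourhood of the segment $e^{i\pi/3}[1,4]$, relatively compact in the upper half-plane. By Lemma \ref{l-M}, as $K\to\infty$, the function $M_1(K^2z)$ has $o(K)$ zeros $z_l$ in $U$. Write
$$M_1(K^2z)=e^{g_K(z)}\prod_l(z-z_l),\qquad z\in U.$$
The norms of $\log|z-z_l|$ in $L^1(U)$ are uniformly bounded. So the harmonic functions $K^{-1}\Re g_K$ tend to $-d\Re\sqrt z$ in $L^1(U)$, and thus $K^{-1}g_K'\to-d\,(\sqrt z)'$ locally uniformly. Along the segment, each $\arg(z-z_l)$ has a continuous determination modulo $\pi$ with variation at most $\pi$. Consequently
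$$M_1(k^2e^{i\pi/3})\in e^{i(\vartheta(k)-dk/2)}\R,\qquad K\le k\le2K,$$
where $\vartheta$ has total variation $o(K)$ on $[K,2K]$.

Fix $L\in\N$ such that $ld/(2\ell)\notin\Z$ for $1\le l<L$. Consider the $\nu\in E$ with $k_\nu\in[K,2K]$, and discard the $o(K)$ of them for which $M_1$ vanishes in \eqref{real}. The others satisfy $\vartheta(k_\nu)-dk_\nu/2\in\pi\Z$. If two consecutive ones differ by $l<L$, then
$$|\vartheta(k_{\nu+l})-\vartheta(k_\nu)|\ge\pi\operatorname{dist}\big(ld/(2\ell),\Z\big)-o(1).$$
So there are only $o(K)$ such pairs, and at most $\ell K/(\pi L)+o(K)$ indices in all. Summing over dyadic intervals gives $\theta\le1/L$. We may take $L=P$ in the rational case, and $L$ arbitrarily large in the irrational case.
\end{proof}

\begin{proof}[Proof of case (i)]
Suppose that $V_1\ne V_2$. Then $W\not\equiv0$, and \eqref{Wbound} and \eqref{jensen} give $\J(\mu_W^0)\le2a\J(\m)$. With finitely many exceptions, a pole of $M_2$ is either a zero of $W$ or a point $-\lambda_{2,\nu}$ with $\nu\in E$. The latter points contribute at most $\ell\theta\,\m([-t,0])$ to the mass of each disc $|z|\le t$. Hence $\J(\mu_{M_2}^\infty)\le(2a+\ell\theta)\J(\m)$, and Lemma \ref{l-poles} gives
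$$2a\ge d-\ell\theta.$$
If $\theta=0$, then $2a\ge\ell-r\ge2a_*$. Otherwise, by Lemma \ref{l-E}, we have $n=3$, $d/\ell=2Q/P$ and $2a\ge\ell(2Q-1)/P$. By \eqref{limits} and \eqref{astar}, again $a\ge a_*$. This contradicts (i).
\end{proof}

\begin{proof}[Proof of case (ii)]
Here $n\ge4$. We first show that $G=0$. For $z\ne0$ some $\zeta z$ is non-real, and $G(z)=M_2(\zeta z)-R(z)M_1(\zeta z)$. So if $G\ne0$, then $\mu_G^\infty\le\mu_R^\infty=0$, and $\int_{|z|<1}[G]\ge0$ by \eqref{jensen}. But
$$[G]\le\max([M_2],[R]+[M_1])\le-(\ell-r)\psi,$$
which is a contradiction. Thus $M_2=RM_1$.

Let $\Psi=W^2M_1M_2$, and let $Z\subset\R$ be its set of poles. Since $W$ vanishes at the common poles of $M_1$ and $M_2$, each $z_0\in Z$ is a simple pole of $\Psi$ and a pole of exactly one $M_j$. Suppose that it is a pole of $M_1$. Then $R(z_0)=0$. If $z_0=0$, then $R=O(z^n)$ and $\Psi=W^2RM_1^2$ would be regular at $0$. So $z_0\ne0$, the point $\omega z_0$ is non-real, and $M_2(\omega z_0)=R(z_0)M_1(\omega z_0)=0$. The other case is symmetric, with $1/R$ in place of $R$.

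Thus $\Psi$ vanishes on $\omega Z$, and
$$\Psi(z)\prod_{z_0\in Z}\frac{1-z/z_0}{1-z/(\omega z_0)}$$
is entire, of order at most $\frac12$. On the line $e^{i\pi/n}\R$ the product has modulus one, and $\Psi=O(|z|^{-2})$ by \eqref{Mbound} and \eqref{Wbound}. The Phragm\'en--Lindel\"of principle in the two half-planes and Liouville's theorem give $\Psi\equiv0$. Hence $W\equiv0$, and $V_1=V_2$.
\end{proof}

\subsection{Proof of Theorem \ref{tB}}

Fix a real nonzero $\tau\in C_c^\infty(0,T-\delta)$ in the Gevrey class of order two, so that $|\tau^{(l)}|\le C^{l+1}(l!)^2$. The following lemma turns a functional equation back into a pair of temporal factors.

\begin{lem}\label{l-time}
Let $\alpha_1=\alpha_2=m/n\in(0,1)$. Let $\mathcal A\not\equiv0$, $\mathcal B\not\equiv0$ and $\mathcal C$ be real entire functions of order at most $1/(2n)$ such that
\begin{equation}\label{ABC}
\mathcal A(z^n)M_1(z)-\mathcal B(z^n)M_2(z)=\mathcal C(z^n).
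\end{equation}
Then \eqref{data} holds for some nonzero $\sigma_1,\sigma_2\in C_c^\infty(0,T-\delta)$.
\end{lem}

\begin{proof}
The function $\mathcal A(p^m)=\sum a_lp^l$ has order at most $m/(2n)<\frac12$. So $|a_l|\le C(l!)^{-\gamma}$ for some $\gamma>2$. The series $\sigma_1=\sum a_l\tau^{(l)}$ then converges with all its derivatives, and $\hat\sigma_1=\mathcal A(p^m)\hat\tau$. Define $\sigma_2$ from $\mathcal B$, and $h_0$ from $\mathcal C$, in the same way. Putting $z=p^{m/n}$ in \eqref{ABC} gives $\hat h_1-\hat h_2=\hat h_0$. Thus $h_1-h_2=h_0$, which vanishes on $(T-\delta,\infty)$.
\end{proof}

To prove (i), write
$$D_j(z)D_j(-z)=\mathcal D_j(z^2),\qquad\mathcal D_j(z^2)M_j(z)=-F_j(z)D_j(-z)=\mathcal E_j(z^2)+z\mathcal O_j(z^2).$$
Here $\mathcal D_j,\mathcal E_j,\mathcal O_j$ are real entire functions of order at most $\frac14$. By Lemma \ref{l-M}, $M_j$ is not even, so $\mathcal O_j\not\equiv0$. Then \eqref{ABC} holds with $n=2$ and
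$$\mathcal A=\mathcal D_1\mathcal O_2,\qquad\mathcal B=\mathcal D_2\mathcal O_1,\qquad\mathcal C=\mathcal E_1\mathcal O_2-\mathcal E_2\mathcal O_1.$$

To prove (ii), let $\alpha=m/n$. Take a nonzero $f_1\in C_c^\infty(0,r)$, and set $f_2=f_1^{(2n)}$, $\sigma_1=\tau^{(m)}$ and $\sigma_2=\tau$. Since $s''=zs$, integration by parts gives $M_2=z^nM_1$. Hence $\hat h_1=\hat h_2$. The sources differ, because a nonzero compactly supported function cannot solve $f^{(2n)}=cf$. \qed

\subsection{Proof of Theorem \ref{tC}}

For $\alpha=\frac12$, the first assertion follows from Theorem \ref{tB}(i). It remains to prove the second assertion, and the first one for $\alpha\in\{\frac13,\frac23\}$. Replacing $V(x)$ and $f(x)$ by $c^2V(cx)$ and $f(cx)$ replaces $M(z)$ by $c^{-1}M(z/c^2)$. This preserves the equality $M_1=M_2$ and the existence of a relation \eqref{ABC}. So we may assume that $\ell=\pi$. We take $b_j=0$ and $q_j=V_j$.

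\medskip\noindent\textbf{Step 1: a model function.}
Let $P,Q\in\N$ satisfy $\pi-r\le d:=2\pi Q/P<\pi$, and set
$$M_*(z)=\frac{z+30P^2}{\prod_{l=1}^4(z+l^2P^2)}\ \prod_{l=1}^Q\Big(\cosh\frac{2\pi\sqrt z}P-\cos\frac{2\pi l}P\Big)^{-1}.$$
The rational factor equals $z^{-3}(1+O(z^{-2}))$. The poles of $M_*$ are simple, and they are the points $-\nu^2$ with $\nu$ in
$$I=\{\nu\in\N:\ \nu\equiv\pm1,\dots,\pm Q\bmod P\}\cup\{P,2P,3P,4P\}.$$
This set has density $2Q/P$. For large $k$ with $\operatorname{dist}(k,\Z)\ge\frac14$, we have $|M_*(-k^2)|\asymp|k|^{-6}e^{-d|\Im k|}$. Thus $M_*$ is the sum of its principal parts, its residues are $O(\nu^{-5})$, and $[M_*]=-d\psi$. By \eqref{M} and Lemma \ref{l-M}, we conclude:
\begin{equation}\label{model}
\text{if }\nu^2\in\operatorname{spec}A\text{ for all }\nu\in I,\text{ then }M_*=M[V,f]\text{ for some }f\in L^2\text{ supported in }[0,r].
\end{equation}

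\medskip\noindent\textbf{Step 2: the case $2a+r>\pi$.}
Choose $P,Q$ so that also $d<2a$. Apply Proposition \ref{p-pair} with $I_0=I$ and $I_1=I_2=\emptyset$. We get continuous potentials $V_1\ne V_2$, equal on $[a,\pi]$, to both of which \eqref{model} applies. Then $M_1=M_2=M_*$, and the fluxes agree for every $\alpha$ and $\sigma$.

\medskip\noindent\textbf{Step 3: the potentials for $\alpha\in\{\frac13,\frac23\}$.}
Since $a>a_*$, we can choose $P,Q$ as in Step 1 with $\pi(2Q-1)/P<2a$. As $k\to+\infty$,
$$M_*(k^2e^{i\pi/3})=-2^Qk^{-6}e^{-\sqrt3dk/2}\,e^{-idk/2}\big(1+O(k^{-4})\big).$$
For $\nu\in P\N$ we have $d\nu/2\in\pi\Z$. By the intermediate value theorem, for each large $\nu\in P\N$ there is a real number $k_\nu=\nu+O(\nu^{-4})$ such that
\begin{equation}\label{mnu}
y_\nu:=M_*(k_\nu^2e^{i\pi/3})=M_*(k_\nu^2e^{-i\pi/3})\in\R.
\end{equation}
For $L\in\N$, define the disjoint sets
$$I_1=\{\nu\equiv1\bmod P\}\setminus\{\nu\equiv1\bmod LP\},\qquad I_0=I\setminus I_1,\qquad I_2=P\N\setminus I.$$
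The density of $I_0$ is $(2Q-1)/P+1/(LP)$. We fix $L\ge2$ so that it is less than $2a/\pi$.

Let $\varepsilon$ be given by Proposition \ref{p-pair}. Choose $\nu_1$ so large that $I_2'=\{\nu\in I_2:\nu\ge\nu_1\}$ satisfies
$$\sum_{\nu\in I_2'}\nu^4(k_\nu-\nu)^2<\min(\varepsilon^2,\tfrac1{64}),$$
and redefine $k_\nu=\nu$ on $I_2\setminus I_2'$. The proposition gives continuous $V_1\ne V_2$, equal on $[a,\pi]$, with two properties. The operator $A_1$ has the eigenvalues $\nu^2$, $\nu\in I$. The operator $A_2$ has the eigenvalues $\nu^2$, $\nu\in I_0$, and $k_\nu^2$, $\nu\in I_2'$. By \eqref{model}, we can choose $f_1$ supported in $[0,r]$ with $M_1=M_*$.

\medskip\noindent\textbf{Step 4: exchanging poles.}
We now replace the poles of $M_*$ indexed by $I_1$ with poles indexed by $I_2'$. Put
$$\mathcal A(w)=\prod_{\nu\in I_1}\Big(1+\frac w{\nu^6}\Big),\qquad\mathcal B(w)=\prod_{\nu\in I_2'}\Big(1+\frac w{k_\nu^6}\Big),\qquad R(z)=\frac{\mathcal A(z^3)}{\mathcal B(z^3)}.$$
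The functions $\mathcal A$ and $\mathcal B$ have order $\frac16$. Let $\omega=e^{2\pi i/3}$, and note that $1+z^3/k^6=\prod_{l=0}^2(1+\omega^lz/k^2)$. The density of $I_2'$ exceeds that of $I_1$ by $1/(LP)$. So (A4) gives
\begin{equation}\label{Rsmall}
\log|R(z)|=-\frac\pi{LP}\sum_{l=0}^2\psi(\omega^lz)+o(N)\le-cN
\end{equation}
on the circles $|z|=(N+\frac12)^2$ and on the curves $|\sqrt{-z}-N|=\frac14$, for large $N\in\N$. By Cauchy's formula, the real numbers $\gamma_\nu=\lim_{z\to-k_\nu^2}(z^3+k_\nu^6)R(z)$ decay exponentially. Define
$$G(z)=-\sum_{\nu\in I_2'}\frac{\gamma_\nu y_\nu}{z^3+k_\nu^6},\qquad M_{**}=RM_*+G.$$

By \eqref{mnu}, the singularities of $M_{**}$ at $k_\nu^2e^{\pm i\pi/3}$ are removable. The zeros of $R$ remove those at $-\nu^2$, $\nu\in I_1$. What remains are simple poles at $-\nu^2$, $\nu\in I_0$, and at most simple poles at $-k_\nu^2$, $\nu\in I_2'$. All of these are negatives of eigenvalues of $A_2$. By \eqref{Rsmall} and the decay of $\gamma_\nu$, the residues decay exponentially, and $M_{**}\to0$ on the circles $|z|=(N+\frac12)^2$. Hence $M_{**}$ is the sum of its principal parts. By \eqref{M}, $M_{**}=M[V_2,f_2]=M_2$ for a real nonzero $f_2\in L^2(0,\pi)$.

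Finally, \eqref{ABC} holds with $n=3$ and $\mathcal C(z^3)=-\mathcal B(z^3)G(z)$. The function $\mathcal C$ is entire. It has order at most $\frac16$, because $G$ is bounded on the same circles. Lemma \ref{l-time} provides $\sigma_1$ and $\sigma_2$, for $\alpha=\frac13$ and for $\alpha=\frac23$. \qed

\section{Discussions}\label{s4}

The loss of uniqueness at the orders $\frac12$ and $\frac13$ requires temporal factors that change sign. Suppose that $\alpha_1=\alpha_2=1/n$ and $\sigma_1\ge0$. Then \eqref{main} reads
$$\hat\sigma_1(z^n)M_1(z)-\hat\sigma_2(z^n)M_2(z)=H(z^n),$$
and $\hat\sigma_1>0$ on $\R$. So every pole of $M_1$ is a pole of $M_2$, and Lemma \ref{l-W} gives $V_1=V_2$ whenever $2a+r\le\ell$.

If $\alpha_1=\alpha_2=\frac12$ and $\sigma_1=\sigma_2$, then \eqref{jump} says that $M_1-M_2$ is even. When $A_1$ and $A_2$ are nonnegative, this forces $M_1=M_2$, and the conclusions of Theorem \ref{tA}(iii) follow. Some condition of this kind is needed, also in \cite[Theorem A]{DFJK}. Indeed, for $\ell=\pi$ and $V=-\frac52$, the first two eigenvalues are $\mp\frac32$. So there is an $f\ne0$ with $M[V,f]=3/(z^2-\frac94)$. With $\sigma=\tau'-\frac94\tau$ its flux is $3\tau$, and adding $f$ to a spatial factor does not change the data.

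We leave two borderline questions open. The first is the equality case $a=a_*$ for rational $\alpha\ne\frac12$ and unknown $\sigma$, outside the setting of Theorem \ref{tA}(ii). The second concerns $\alpha\in\{\frac13,\frac23\}$. As in \cite{DFJK}, condition \eqref{H} does not restrict the support of $f_2$, and Step 4 uses this freedom. If $f_2$ must also be supported in $[0,r]$, our results place the critical length between $a_*(\frac13,r)$ and $(\ell-r)/2$.

\appendix
\section{Appendix}

We use the following classical results.
\begin{enumerate}
\item[(A1)] \emph{Transformation operator} \cite[Chapter 1]{Ma}. For $V\in C([0,\ell])$,
$$k\,s(x,-k^2)=\sin kx+\int_0^xK(x,t)\sin kt\d t,\qquad K(x,t)=\mathcal H\big(\tfrac{x+t}2,\tfrac{x-t}2\big).$$
Here $\mathcal H$ is the continuous solution, on the triangle $0\le\zeta\le\xi$, $\xi+\zeta\le\ell$, of
$$\mathcal H(\xi,\zeta)=\frac12\int_\zeta^\xi V+\mathcal T_V\mathcal H(\xi,\zeta),\qquad\mathcal T_V\mathcal H(\xi,\zeta)=\int_\zeta^\xi\!\!\int_0^\zeta V(\xi'+\zeta')\mathcal H(\xi',\zeta')\d\zeta'\d\xi'.$$
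\item[(A2)] \emph{Borg--Marchenko} \cite{Ma,GS}. The function $s'(\ell,z)/s(\ell,z)$ determines $V$.
\item[(A3)] \emph{Growth of Fourier transforms} \cite[Sections 16.1 and 16.3]{H}. Let $\mu$ be a nonzero complex measure whose support has convex hull $[-c,c]$. Then $t^{-1}\log|\int e^{-itkx}\d\mu(x)|\to c|\Im k|$ in $L^1_{\rm loc}(\C)$ as $t\to\infty$.
\item[(A4)] \emph{Regular products} \cite[Chapter II, \S1]{Le}. Let $(\kappa_l)$ be positive, increasing and uniformly separated, with $l/\kappa_l\to\theta>0$. Then $\log|\prod(1-k^2/\kappa_l^2)|=\pi\theta|\Im k|+o(|k|)$ as $k\to\infty$ at a distance from $\{\pm\kappa_l\}$ that is bounded below.
\item[(A5)] \emph{Beurling--Kahane} \cite{Ka}. Let $\Lambda\subset\R$ be uniformly separated, with upper uniform density less than $c/\pi$. Then $g\mapsto(\int_{-c}^cg(x)e^{i\lambda x}\d x)_{\lambda\in\Lambda}$ maps $L^2(-c,c)$ onto $l^2(\Lambda)$.
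\end{enumerate}

\begin{proposition}\label{p-pair}
Let $\ell=\pi$ and $0<a<\pi$. Let $I_0,I_1,I_2\subset\N$ be disjoint, and suppose that $I_0$ differs by a finite set from a periodic set of density $\theta_0<\min(1,2a/\pi)$. There is an $\varepsilon>0$ with the following property. For all real $(k_\nu)_{\nu\in I_2}$ with $\sum\nu^4(k_\nu-\nu)^2<\varepsilon^2$, there are real $V_1\ne V_2$ in $H^1(0,\pi)$, equal on $[a,\pi]$, such that
$$\{\nu^2:\nu\in I_0\cup I_1\}\subset\operatorname{spec}A_1,\qquad\{\nu^2:\nu\in I_0\}\cup\{k_\nu^2:\nu\in I_2\}\subset\operatorname{spec}A_2.$$
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of real $V\in H^1(0,\pi)$ with mean zero, and let $\mathcal W$ be the subspace of those that vanish on $[a,\pi]$. We use the implicit function theorem at $V=0$.

The first derivatives of $\mathcal T_V\mathcal H$ are
\begin{align*}
\partial_\xi\mathcal T_V\mathcal H&=\int_\xi^{\xi+\zeta}V(y)\mathcal H(\xi,y-\xi)\d y,\\
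\partial_\zeta\mathcal T_V\mathcal H&=\int_{2\zeta}^{\xi+\zeta}V(y)\mathcal H(y-\zeta,\zeta)\d y-\int_\zeta^{2\zeta}V(y)\mathcal H(\zeta,y-\zeta)\d y.
\end{align*}
So $(V,\mathcal H)\mapsto\mathcal T_V\mathcal H$ is bounded from $C^0\times C^1$ to $C^2$. By the Neumann series, $V\mapsto K_V:=K(\pi,\cdot)$ is an analytic map from a neighbourhood of $0$ in $\mathcal V$ to $H^2\cap H^1_0(0,\pi)$. Its linear part is $\frac12\int_{(\pi-t)/2}^{(\pi+t)/2}V$. Two integrations by parts give
$$\mathcal F(V,k):=k^3s(\pi,-k^2)=\big(k^2+K_V'(\pi)\big)\sin k\pi-\int_0^\pi K_V''(t)\sin kt\d t.$$
For $k>0$, this vanishes exactly when $k^2$ is an eigenvalue. Its derivative in $V$ at $(0,\nu)$ is $\frac14(-1)^{\nu+1}\beta_\nu$, where
$$\beta_\nu(V)=\int_0^\pi V'(x)\sin2\nu x\d x.$$

Put $k_\nu=\nu$ for $\nu\in I_0$, and fix $\nu_0\in\N\setminus I_0$. On a neighbourhood of $0$ in $\mathcal V\times\mathcal W$, consider the map
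\begin{equation}\label{map}
(V,w)\mapsto\Big(\big(\mathcal F(V,\nu)\big)_{\nu\in I_0\cup I_1},\ \big(\mathcal F(V+w,k_\nu)\big)_{\nu\in I_0\cup I_2},\ \beta_{\nu_0}(w)\Big)\in l^2\times l^2\times\R.
\end{equation}
It is $C^1$. Since $|\sin kt-\sin k't|\le\pi|k-k'|$ on $[0,\pi]$, the map and its derivative depend continuously on $(k_\nu-\nu)$ in the weighted norm of the statement. It vanishes at $(0,0)$ when $k_\nu=\nu$ for all $\nu$. We show that its derivative at this point is onto.

Let $I'=I_0\cup\{\nu_0\}$, and choose $c$ with $\pi\theta_0/2<c<a$. The set $\{0\}\cup\{\pm2\nu:\nu\in I'\}$ has uniform density $\theta_0/2$, so (A5) applies to it. Given a real $y\in l^2(I')$, taking odd parts gives a real $g\in L^2(0,c)$ with $\int_0^cg\sin2\nu x\d x=y_\nu$ for $\nu\in I'$. Taking even parts and mollifying gives a smooth real $\chi$, vanishing on $[a,\pi]$, with $\int_0^\pi\chi=1$ and $\int_0^\pi\chi\cos2\nu x\d x=0$ for $\nu\in I'$. Then $\beta_\nu(\chi)=0$ for $\nu\in I'$. Extend $g$ by zero and put
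$$w_0(x)=-\int_x^\pi g,\qquad w=w_0-\chi\int_0^\pi w_0.$$
We obtain $w\in\mathcal W$ with $\beta_\nu(w)=y_\nu$ for $\nu\in I'$. Also, $V\mapsto(\beta_\nu(V))_{\nu\in\N}$ maps $\mathcal V$ onto $l^2(\N)$.

To reach a given target, first choose $w$ to match the last component and the difference of the first two components on $I_0$. Then choose $\beta_\nu(V)$ on the disjoint sets $I_0\cup I_1$ and $I_2$. Thus the derivative is onto.

Apply the implicit function theorem on the orthogonal complement of its kernel. It shows that \eqref{map} takes a value $(0,0,\varepsilon')$ with $\varepsilon'\ne0$, provided $\varepsilon$ is small. Then $w\ne0$, and we take $V_1=V$ and $V_2=V+w$.
\end{proof}

\begin{lem}\label{l-min}
The minimum in \eqref{astar} exists, is given by \eqref{closed}, and yields $a_*(\frac13,r)<(\ell-r)/2$.
\end{lem}

\begin{proof}
Suppose that $r\ge\ell/3$, and let $P_0=\lfloor2\ell/(\ell-r)\rfloor\ge3$. The pair $(P,Q)=(P_0,1)$ is allowed and gives the value $1/P_0<1-r/\ell$. Any allowed pair has $P<Q(P_0+1)$. Hence $P\le QP_0+Q-1\le(2Q-1)P_0$, so $1/P_0$ is the minimum.

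Suppose that $r<\ell/3$, so that $P_1\ge5$. The pair $(P_1,(P_1-1)/2)$ is allowed and gives the value $1-2/P_1<1-r/\ell$. For any allowed pair, put $t=P-2Q\ge1$. Then $P\ge t\ell/r>t(P_1-2)$. Since $P$ and $t(P_1-2)$ have the same parity, $P\ge t(P_1-2)+2$. As $(t-1)(P_1-4)\ge0$, we get
$$\frac{2Q-1}P=1-\frac{t+1}P\ge1-\frac2{P_1}.\qedhere$$
\end{proof}

\end{document}
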